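\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dfree}{d_{\mathrm{free}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bG}{\mathbf{G}}

\title{AG codes outrun random convolutional codes:\\ \Large The Costello bound is not tight over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Costello bound of 1974 gives the free distance that random time-varying convolutional codes reach as the memory grows. It is the convolutional counterpart of the Gilbert--Varshamov (GV) bound. We prove that it can be exceeded. For every fixed rate $R=k/n>1/2$ and every sufficiently large square $q$, we construct periodically time-varying $(n,k)$ codes over $\F_q$, of unbounded memory, whose free distance is larger than the Costello bound by a constant factor. Their relative gap to the Singleton bound is $O_R(1/\sqrt q)$, while the Costello bound leaves a gap of order $q^{R-1}/\log q$. Exceeding the bound at a rate $R\le 1/2$ would give block codes above the GV bound at distances where the Tsfasman--Vl\u{a}du\c{t}--Zink bound is vacuous.

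\smallskip The construction applies to any linear block code: rate $R$ and relative distance $\delta$ become normalized free distance $\delta/(1-R)$. It follows that over every finite field, including $\F_2$, the Costello bound is asymptotically tight as $R\to1$ if and only if the GV bound for linear codes is.
\end{abstract}

\section{Introduction}

The Costello bound \cite{Cos74} is the basic existence result for the free distance of convolutional codes. An $(n,k)$ encoder of memory $m$ reads $k$ symbols at each time step and writes $n$ symbols. These depend linearly on the current input and the previous $m$ inputs, and the dependence may vary with time. The rate is $R=k/n$, and the \emph{free distance} $\dfree$ is the least Hamming weight of the output over all nonzero inputs. One input step affects only $n(m+1)$ output symbols, so $\dfree\le n(m+1)$. We call this the Singleton bound. For fixed $q$ and fixed $1\le k<n$, we study
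\[
\Delta_q(n,k):=\limsup_{m\to\infty}\ \max\ \frac{\dfree}{nm}\ \le\ 1,
\]
where the maximum is over $(n,k)$ encoders of memory $m$ over $\F_q$. Costello analyzed a random periodic encoder for $q=2$. His argument works over every field, and Appendix~\ref{app:costello} records it.

\begin{proposition}[Costello bound]\label{pr:costello}
We have $\Delta_q(n,k)\ge C_q(R)$, where
\[
C_q(R):=\frac{R}{\log_q\frac{q-1}{q^{1-R}-1}}.
\]
\end{proposition}

Is this bound tight? For block codes, the corresponding question was answered over large fields by Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ82}, who showed that algebraic-geometry (AG) codes exceed the GV bound. For convolutional codes, later work concentrated on \emph{reaching} the Costello bound with more restricted encoders, such as time-invariant ones \cite{CSZ92,JZ15}. To our knowledge, no family with $q,n,k$ fixed and $m\to\infty$ was known to exceed it over any field. Our main result provides such families.

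\begin{theorem}\label{thm:main}
Let $1\le k<n$ and $R=k/n$. For every square prime power $q$,
\[
\Delta_q(n,k)\ \ge\ 1-\frac{1}{(1-R)(\sqrt q-1)}.
\]
Moreover, $\Delta_q(n,k)>C_q(R)$ for all sufficiently large square $q$ if $R>1/2$, and for all sufficiently large non-prime $q$ if $R>2/3$. All of these bounds are achieved by periodic encoders.
\end{theorem}

For example, take $q=2^{16}$ and $R=12/13$. Theorem~\ref{thm:main} gives $\Delta_q>0.9490$, whereas $C_q(R)<0.9486$.

The comparison differs from the one for block codes. Random block codes miss the Singleton bound by $\Theta_R(1/\log q)$, so AG codes improve on them at every fixed rate once $q$ is a large square. Random convolutional codes are already polynomially close: for fixed $R$ and $q\to\infty$,
\begin{equation}\label{eq:gap}
1-C_q(R)=(1+o(1))\,\frac{q^{R-1}}{R\ln q}.
\end{equation}
A conversion from AG codes to convolutional codes must therefore lose almost nothing in order to compete.

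\begin{remark}\label{rem:half}
The restriction to $R>1/2$ reflects what is known about block codes. If $\Delta_q(n,k)>C_q(R)$, then linear block codes exceed the GV bound at relative distance $1-q^{R-1}$ (Appendix~\ref{app:termination}). For $R\le1/2$, the bound of \cite{TVZ82} gives no positive rate at this distance. Likewise, exceeding the binary Costello bound would require exceeding the binary GV bound. We do not settle these cases.
\end{remark}

Our construction belongs to a line of work that derives convolutional codes from block codes, beginning with Massey, Costello and Justesen \cite{MCJ73} and Justesen \cite{Jus73}. Those papers use cyclic codes. With Reed--Solomon codes this approach yields MDS convolutional codes \cite{SGR01}, but over fields that grow with the memory. We show that any linear code can take the place of the cyclic one. Let $\delta_q(r)$ be the largest asymptotic relative distance of linear codes of rate $r$ over $\F_q$.

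\begin{theorem}\label{thm:transfer}
For every prime power $q$ and all $1\le k<n$, with $R=k/n$,
\[
\Delta_q(n,k)\ \ge\ \frac{\delta_q(R)}{1-R},
\]
and this is achieved by periodic encoders.
\end{theorem}

Section~\ref{ssec:comparison} compares Theorem~\ref{thm:transfer} with earlier constructions. In the other direction, terminating a convolutional code gives the following classical bound \cite{Hel68,For74}, which we prove in Appendix~\ref{app:termination}.

\begin{proposition}\label{pr:termination}
For every $0<r<R$, we have $\Delta_q(n,k)\le \frac{R}{R-r}\,\delta_q(r)$.
\end{proposition}

The two bounds meet at high rates. Write $\delta^{\mathrm{GV}}_q(r)=H_q^{-1}(1-r)$, where $H_q$ is the $q$-ary entropy function.

\begin{corollary}\label{cor:high}
Fix any prime power $q$. Then $\Delta_q(n,k)/C_q(k/n)\to1$ as $k/n\to1$ if and only if $\delta_q(r)/\delta_q^{\mathrm{GV}}(r)\to1$ as $r\to1$.
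\end{corollary}

If we allow twice the gap to the Singleton bound, the codes of Theorem~\ref{thm:main} can be constructed in polynomial time, and their decoding reduces to AG decoding (Proposition~\ref{pr:explicit} and Remark~\ref{rem:decoding}). These explicit codes still exceed the Costello bound for $R>1/2$ and large square $q$.

\section{Preliminaries}

We write $\Z_T$ for the integers modulo $T$ and $[n]$ for $\{1,\dots,n\}$. Throughout, $R=k/n$.

An \emph{$(n,k)$ encoder of memory $m$} consists of matrices $G_j(t)\in\F_q^{k\times n}$ for $0\le j\le m$ and $t\ge0$. It maps inputs $u_0,u_1,\ldots\in\F_q^k$ to the outputs
\[
c_t=\sum_{j=0}^{\min(m,t)}u_{t-j}\,G_j(t-j)\in\F_q^n .
\]
It has \emph{period $T$} if $G_j(t+T)=G_j(t)$ for all $j$ and $t$. The minimum defining $\dfree$ ranges over all nonzero inputs, including those of infinite support.

An \emph{$[N,K,d]$ code} is a $K$-dimensional subspace of $\F_q^N$ with minimum distance at least $d$. Formally, $\delta_q(r)$ is the supremum of $\liminf d/N$ over sequences of such codes with $N\to\infty$ and $\liminf K/N\ge r$. For a set $Y$ of coordinates, $\rk(Y)$ is the dimension of the projection of the code to $Y$. This is the rank function of a matroid. We call $Y$ \emph{independent} if $\rk(Y)=|Y|$, that is, if codewords take all possible values on $Y$. When $N=nT$, we view a codeword as $T$ \emph{blocks} of $n$ symbols, indexed by $\Z_T$.

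We use two standard results. The first is Rado's theorem.

\begin{theorem}[\cite{Rad42}]\label{thm:rado}
Suppose that, in a finite list of finite sets of vectors, the union of any $j$ of the sets spans a space of dimension at least $j$, for every $j$. Then one can pick a vector from each set so that the chosen vectors are linearly independent.
\end{theorem}

The second is the AG bound. Here $A(q)$ is Ihara's constant, the upper limit of the number of rational points divided by the genus, over curves over $\F_q$ of growing genus.

\begin{theorem}[\cite{TVZ82,GS96,BBGS15}]\label{thm:tvz}
We have $\delta_q(r)\ge1-r-1/A(q)$. If $q$ is a square, then $A(q)=\sqrt q-1$. If $q=p^{2j+1}$ with $p$ prime and $j\ge1$, then $A(q)\ge p^j-1$.
\end{theorem}

In particular, $A(q)\ge q^{1/3}-1$ for every non-prime $q$.

\section{Technical overview}

This section proves a version of Theorem~\ref{thm:main} with twice the gap, in three steps. Section~\ref{sec:full} then removes the factor of two and handles arbitrary block codes.

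\subsection{Comparison to earlier constructions}\label{ssec:comparison}

A cyclic $[N,K,d]$ code contains, starting at each position, a shift of its generator polynomial, which occupies only $N-K+1$ consecutive positions. The constructions of \cite{MCJ73,Jus73,SGR01} use a regularly spaced selection of these shifts as the rows of an encoder. Three things are needed to do without cyclicity.

\begin{enumerate}
\item \textbf{Unwrapping.} A basis of words supported on short cyclic intervals defines a tail-biting trellis, and unwrapping the trellis gives a periodic convolutional code. This idea is known. See Solomon and van Tilborg \cite{SvT79} for quasi-cyclic codes and Calderbank, Forney and Vardy \cite{CFV99} for the time-varying case. Section~\ref{ssec:w1} proves the form we need.

\item \textbf{Choosing the rows.} One short word for each starting position is the setting of the characteristic matrices of Koetter and Vardy \cite{KV03}. We need a selection of these words that is both linearly independent and evenly spread around the cycle. Section~\ref{ssec:w2} shows that one exists.

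\item \textbf{Ordering the coordinates.} Short words exist at every position when all long cyclic intervals are independent. Large dual distance guarantees this, at some cost (Section~\ref{ssec:w3}). In general we shorten the code and reorder its coordinates by a theorem of van den Heuvel and Thomass\'e \cite{vdHT12}.
\end{enumerate}

Algebraic curves have been used to build convolutional codes before, for example in \cite{DMS04,PLA19}. Trellis codes over constant-size alphabets with good distance profiles were recently built from expanders \cite{ZC26}. To our knowledge, these works do not exceed Proposition~\ref{pr:costello} in its regime of fixed $q,n,k$ and growing memory.

\subsection{Warmup 1: Unwrapping a block code}\label{ssec:w1}

\begin{lemma}\label{lem:unwrap}
Let $0\le m<T$, and let $B$ be a linear code of length $N=nT$ and minimum distance at least $d$. Suppose $B$ contains $kT$ linearly independent words, $k$ for each $t\in\Z_T$, where the words for $t$ vanish outside blocks $t,t+1,\dots,t+m$. Then there is an $(n,k)$ encoder with period $T$, memory $m$ and $\dfree\ge d$.
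\end{lemma}

\begin{proof}
Let the rows of $G_j(t)$ be block $t+j$ of the $k$ words for $t$, with indices taken modulo $T$. For $0\le t<T$, collect the inputs and outputs into power series
\[
U_t(D)=\sum_{a\ge0}u_{aT+t}D^a,\qquad V_t(D)=\sum_{a\ge0}c_{aT+t}D^a .
\]
Concatenating over $t$ gives $U\in\F_q[[D]]^{kT}$ and $V\in\F_q[[D]]^{N}$ with $V=U\,\bG(D)$. The rows of $\bG(D)$ are the given words, except that in a word for $t$, the blocks with index in $\{0,\dots,t-1\}$ are multiplied by $D$. For instance, when $T=4$ and $m=2$,
\[
\bG(D)=\begin{pmatrix}
G_0(0)&G_1(0)&G_2(0)&0\\
0&G_0(1)&G_1(1)&G_2(1)\\
DG_2(2)&0&G_0(2)&G_1(2)\\
DG_1(3)&DG_2(3)&0&G_0(3)
\end{pmatrix}.
\]

The rows of $\bG(1)$ are linearly independent words of $B$. Let $Z$ be any set of $N-d+1$ columns. No nonzero word of $B$ vanishes on $Z$, so $\bG(1)$ has full row rank on $Z$. Hence some $kT\times kT$ minor of $\bG(D)$ with columns in $Z$ is nonzero at $D=1$, and so is a nonzero polynomial. Since $\F_q[[D]]$ is an integral domain, $V$ cannot vanish on $Z$ unless $U=0$.

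Thus, for every nonzero input, at least $d$ of the $N$ series in $V$ are nonzero. Each of them contributes at least one nonzero output symbol.
\end{proof}

\subsection{Warmup 2: Choosing independent rows}\label{ssec:w2}

The words in Lemma~\ref{lem:unwrap} wrap around the cycle, so having distinct starting positions does not make them independent. It does so within any sufficiently short arc, and averaging over arcs is enough to apply Rado's theorem.

\begin{lemma}\label{lem:rows}
Let $B$ be a linear code of length $nT$ and minimum distance at least $d$, and let $\tau$ be an integer with $RT\le\tau\le T$. Suppose the coordinates of every $\tau$ cyclically consecutive blocks form an independent set. Then there is an $(n,k)$ encoder with period $T$, memory $m=T-\tau$ and $\dfree\ge d$.
\end{lemma}

\begin{proof}
For $t\in\Z_T$ and $i\in[n]$, the hypothesis gives a word $b_{t,i}\in B$ that vanishes on blocks $t-\tau+1,\dots,t-1$ and equals the $i$th unit vector on block $t$. This word is supported on blocks $t,\dots,t+m$. Let $P_t=\{b_{t,1},\dots,b_{t,n}\}$.

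Let $I\subseteq\Z_T$ be an arc of $\tau$ consecutive indices. Restricted to the blocks in $I$, the $n\tau$ words $b_{t,i}$ with $t\in I$ form a triangular matrix with ones on the diagonal. They are therefore linearly independent.

Now let $J\subseteq\Z_T$ be arbitrary. Each index lies in $\tau$ of the $T$ translates of an arc, so some arc $I$ satisfies $|I\cap J|\ge\tau|J|/T\ge R|J|$. Therefore
\[
\dim\operatorname{span}\bigcup_{t\in J}P_t\ \ge\ n\,|I\cap J|\ \ge\ k|J| .
\]
This is the hypothesis of Theorem~\ref{thm:rado} for the list in which each $P_t$ appears $k$ times. We obtain $kT$ linearly independent words, $k$ from each $P_t$, and Lemma~\ref{lem:unwrap} applies.
\end{proof}

Given a generator matrix of $B$, the encoder can be found in polynomial time. The words $b_{t,i}$ come from Gaussian elimination, and the selection is an instance of matroid intersection \cite{Edm70}.

\subsection{Warmup 3: Explicit codes with twice the gap}\label{ssec:w3}

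\begin{proposition}\label{pr:explicit}
Let $q$ be a square with $(1-R)(\sqrt q-1)>2$. For infinitely many $m$, one can construct in time polynomial in $m$ a periodic $(n,k)$ encoder of memory $m$ with
\[
\frac{\dfree}{nm}\ \ge\ 1-\frac{2}{(1-R)(\sqrt q-1)}-o(1).
\]
\end{proposition}

\begin{proof}
Take a curve of genus $g$ in the Garcia--Stichtenoth tower \cite{GS96}, with its place $P$ at infinity. Choose $N=nT$ other rational places, with $N/g=\sqrt q-1-o(1)$. Set
\[
\tau=\lceil RT\rceil,\qquad m=T-\tau,\qquad a=n\tau+2g-1,
\]
and let $B$ be the code obtained by evaluating the Riemann--Roch space $\mathcal L(aP)$ at the $N$ places. A generator matrix can be computed in polynomial time \cite{SAKSD01}.

If $S$ is a sum of $n\tau$ distinct evaluation places, then $aP-S$ has degree $2g-1$. By Riemann--Roch, $\dim\mathcal L(aP)-\dim\mathcal L(aP-S)=n\tau$. So \emph{every} set of $n\tau$ coordinates is independent. A nonzero function in $\mathcal L(aP)$ has at most $a$ zeros, so $B$ has minimum distance at least $N-a=nm-2g+1$. Since $nm=(1-R)N-O(n)$, Lemma~\ref{lem:rows} gives the claim.
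\end{proof}

\begin{remark}\label{rem:decoding}
The codes of Lemma~\ref{lem:unwrap} can be decoded without searching a trellis. Suppose the input is supported on the first $L$ periods, and we receive $Y=U\bG(D)+E$ with fewer than $d/2$ errors. Write $\bG(D)=\bG(1)+(D-1)\bG'$, and expand $Y$, $U$ and $E$ in powers of $D-1$. With $U^{(-1)}=0$, the coefficients satisfy
\[
Y^{(j)}-U^{(j-1)}\bG'=U^{(j)}\bG(1)+E^{(j)} .
\]
Fewer than $d/2$ coordinates of $E$ are nonzero polynomials, so each $E^{(j)}$ has weight less than $d/2$. Hence $L$ successive calls to a bounded-distance decoder for $B$, such as that of \cite{FR93} for AG codes, recover $U$.
\end{remark}

\section{The full construction: arbitrary block codes}\label{sec:full}

\subsection{Additional ingredients}

Proposition~\ref{pr:explicit} pays for the genus twice: once in the distance of $B$, and once to make every set of $n\tau$ coordinates independent. Lemma~\ref{lem:rows} needs independence only for cyclic intervals, and we are free to permute the coordinates. The following theorem supplies the permutation.

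\begin{theorem}[van den Heuvel and Thomass\'e \cite{vdHT12}]\label{thm:cyclic}
Let $M$ be a matroid of rank $s$ on $N$ elements, where $\gcd(s,N)=1$. Suppose every set $Y$ of elements has rank at least $s|Y|/N$. Then the elements can be arranged on a cycle so that every $s$ consecutive elements form a basis.
\end{theorem}

A code need not satisfy the density condition in this theorem. However, we can enforce it by shortening, without harming any parameter that we use.

\begin{lemma}\label{lem:dense}
From an $[N,K,d]$ code with $K\ge1$, one can obtain an $[N_1,K_1,d]$ code with
\[
N_1\le N,\qquad \frac{K_1}{N_1}\ge\frac KN,\qquad N_1-K_1\le N-K,
\]
in which every set $Y$ of coordinates satisfies $\rk(Y)\ge K_1|Y|/N_1$.
\end{lemma}

\begin{proof}
Shortening at a proper subset $X$ of the coordinates means keeping the words that vanish on $X$ and deleting those coordinates. The result has length $N-|X|$, dimension $K-\rk(X)$ and minimum distance at least $d$. Its length minus its dimension is at most $N-K$, since $\rk(X)\le|X|$.

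Choose $X$, possibly empty, to maximize the rate of the shortened code, and let $N_1$ and $K_1$ be its length and dimension. Shortening it further at a proper subset $Y$ of its coordinates cannot increase the rate. With $\rk$ now denoting rank in the shortened code, this says
\[
\frac{K_1-\rk(Y)}{N_1-|Y|}\le\frac{K_1}{N_1},
\]
which rearranges to the claimed inequality. For the set of all coordinates, the claim holds with equality.
\end{proof}

\subsection{Proof}

We first give the conversion for a single block code.

\begin{theorem}\label{thm:single}
Fix $1\le k<n$ and a constant $R'>R$. From any $[N,K,d]$ code with $K\ge R'N$ and $d$ sufficiently large, one can obtain a periodic $(n,k)$ encoder whose memory and free distance satisfy
\[
nm\le N-K+o(N),\qquad \dfree\ge d-n .
\]
Here $o(N)/N\to0$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:dense}, and note that $N_1\ge d$ tends to infinity. Delete fewer than $n$ coordinates so that the length becomes $N_2=nT$ for an integer $T$. The resulting code $B$ has minimum distance at least $d-n$. The ranks of sets of remaining coordinates are unchanged, so
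\begin{equation}\label{eq:dense}
\rk(Y)\ge \frac{x\,|Y|}{N_2}\quad\text{for all }Y,\qquad\text{where } x:=\frac{K_1N_2}{N_1}.
\end{equation}
We have $x\ge R'N_2$ and $x\ge K_1-n$.

By the prime number theorem, there are at least two primes in an interval $[x-o(N_2),\,x]$. Both exceed $\sqrt{N_2}$, so at most one of them divides $N_2$. Let $s$ be one that does not. Then $\gcd(s,N_2)=1$.

The function $\min\{\rk(Y),s\}$ is the rank function of a matroid on the coordinates of $B$, namely a truncation of the matroid of $B$. By \eqref{eq:dense} and $s\le x$, this matroid has rank $s$, and every set $Y$ has rank at least $s|Y|/N_2$ in it. Theorem~\ref{thm:cyclic} therefore orders the coordinates so that every $s$ cyclically consecutive ones are independent in $B$.

In this order, divide the coordinates into $T$ blocks of size $n$, and set $\tau=\lfloor s/n\rfloor$. Any $\tau$ cyclically consecutive blocks are independent. Also $\tau\le T$ and $\tau\ge(R'-o(1))T\ge RT$. Lemma~\ref{lem:rows} gives a periodic encoder with $\dfree\ge d-n$ and
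\[
nm=N_2-n\tau\le N_2-x+o(N_2)\le N_1-K_1+o(N_1)\le N-K+o(N). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix $0<\xi<\delta<\delta_q(R)$. There are $[N,K,d]$ codes with $N\to\infty$, $K\ge(R-o(1))N$ and $d\ge\delta N$. Delete $\lfloor\xi N\rfloor$ coordinates, which preserves the dimension. For large $N$, the new codes have rate at least some constant $R'>R$. Their minimum distance is at least $(\delta-\xi)N$, and their length minus dimension is at most $(1-R+o(1))N$.

Theorem~\ref{thm:single} yields periodic encoders with
\[
\dfree\ge(\delta-\xi)N-n,\qquad nm\le(1-R+o(1))N .
\]
Their memory tends to infinity, because $\dfree\le n(m+1)$. Hence $\Delta_q(n,k)\ge(\delta-\xi)/(1-R)$. Let $\xi\to0$ and $\delta\to\delta_q(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:transfer} and~\ref{thm:tvz} give
\begin{equation}\label{eq:ag}
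1-\Delta_q(n,k)\le\frac{1}{(1-R)A(q)},
\end{equation}
which is the first claim when $q$ is a square. For the comparison, write $C_q(R)=R/(R+\eta)$, where
\[
\eta=\log_q\frac{1-q^{-1}}{1-q^{R-1}}=(1+o(1))\frac{q^{R-1}}{\ln q}\qquad(q\to\infty).
\]
This proves \eqref{eq:gap}. The right side of \eqref{eq:ag} is $O_R(q^{-1/2})$ for square $q$ and $O_R(q^{-1/3})$ for non-prime $q$. These are eventually smaller than \eqref{eq:gap} when $R>1/2$ and $R>2/3$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
Let $\ell(r)=\log_q\frac1{1-r}$. As $r\to1$ with $q$ fixed, $C_q(r)\sim1/\ell(r)$ and $\delta_q^{\mathrm{GV}}(r)\sim(1-r)/\ell(r)$.

Suppose $\Delta_q(n,k)\sim1/\ell(R)$. Theorem~\ref{thm:transfer} gives $\delta_q(R)\le(1+o(1))(1-R)/\ell(R)$ for rational $R\to1$. Since $\delta_q$ is nonincreasing, the same holds for all real rates. The GV bound gives the matching lower bound.

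Conversely, suppose $\delta_q(r)\sim(1-r)/\ell(r)$. Theorem~\ref{thm:transfer} gives $\Delta_q(n,k)\ge(1-o(1))/\ell(R)$. Define $r$ by $1-r=(1-R)\ln\frac1{1-R}$. Then $R-r\sim1-r$ and $\ell(r)\sim\ell(R)$, so Proposition~\ref{pr:termination} gives $\Delta_q(n,k)\le(1+o(1))/\ell(R)$.
\end{proof}

\section{Concluding Remarks}

Our encoders have period about $m/(1-R)$. Periodic encoders are the class for which Costello proved his bound, but one can ask for more.

\begin{question}
Are there $q,n,k$ for which time-invariant $(n,k)$ encoders of unbounded memory exceed the Costello bound?
\end{question}

Grouping each period into one step makes our encoders time-invariant, but then $n$ grows with the free distance. To keep $n$ fixed by this method, one would need quasi-cyclic codes of bounded index that are about as good as AG codes.

For $R>1/2$, improving the order $q^{-1/2}$ in Theorem~\ref{thm:main} would also give new block codes. Suppose $1-\Delta_q(n,k)=o(q^{-1/2})$ as $q\to\infty$. Proposition~\ref{pr:termination} then gives linear codes of rate $\frac R2q^{-1/2}$ and relative distance $1-(\frac12+o(1))q^{-1/2}$. At this distance the bound of Theorem~\ref{thm:tvz} is vacuous, and the GV bound gives only rate $(\frac14+o(1))q^{-1/2}$.

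Finally, the factor $1/(1-R)$ in the gap forces fairly large fields. AG block codes already exceed the GV bound for square $q\ge49$, and we do not know whether the Costello bound can be exceeded over all such fields.

\appendix

\section{Deferred Proofs}

Both arguments below are classical. Put $\lambda=(q^{1-R}-1)/(q-1)\in(0,1)$, so that $C_q(R)=R/\log_q(1/\lambda)$.

\subsection{Proof of Proposition~\ref{pr:costello}}\label{app:costello}

Let $T=m^2$, and choose the matrices $G_j(t)$ for $t\in\Z_T$ independently and uniformly. For $0<\mu<1$, Markov's inequality shows that a uniformly random word of length $M$ has weight at most $d$ with probability at most
\[
\mu^{-d}\Big(\frac{1+(q-1)\mu}{q}\Big)^{M}.
\]
For $\mu=\lambda$, the expression in parentheses equals $q^{-R}$.

Consider an input whose first nonzero step is $t_0$. By periodicity, we may assume $t_0<T$. Call an output step $t$ \emph{active} if one of $u_{t-m},\dots,u_t$ is nonzero. For a fixed input, the active outputs among steps $t_0,\dots,t_0+T-1$ are independent and uniform, since they involve disjoint sets of random matrices. There are two cases.

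\begin{enumerate}
\item The first run of $m$ zero inputs after $t_0$ follows $j$ input steps, with $j+m\le T$. Then the first $j+m$ outputs from $t_0$ are active and depend only on these $j$ inputs. A union bound over $t_0$, $j$ and the inputs shows that some such output has weight at most $d$ with probability at most
\[
T^2\max_j\, q^{kj}\lambda^{-d}q^{-k(j+m)}=T^2\lambda^{-d}q^{-km}.
\]
This is $o(1)$ for $d=\lfloor(km-5\log_q m)/\log_q(1/\lambda)\rfloor$.

\item Otherwise all $T$ outputs from $t_0$ are active, and they depend on $T$ input steps. Take $\mu=\lambda/2$. The union bound is then $T\mu^{-d}\rho^{T}$ for a constant $\rho<1$. This is $o(1)$ because $d=O(m)$.
\end{enumerate}
So some encoder has $\dfree>d=(C_q(R)-o(1))\,nm$. \qed

\subsection{Proofs of Proposition~\ref{pr:termination} and Remark~\ref{rem:half}}\label{app:termination}

Write $\Delta=\Delta_q(n,k)$, and take encoders with $m\to\infty$ and $\dfree/(nm)\to\Delta$. Restricting to inputs supported on the first $j$ steps gives an $[n(j+m),\,kj,\,\dfree]$ block code. For $j=\lceil rm/(R-r)\rceil$, its rate tends to $r$ and $\dfree/(n(j+m))$ tends to $\Delta(R-r)/R$. This proves Proposition~\ref{pr:termination}.

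For Remark~\ref{rem:half}, let $\delta=1-q^{R-1}$. Then $\delta/(1-\delta)=(q-1)\lambda$, so
\[
H_q(\delta)=-\log_q(1-\delta)+\delta\log_q(1/\lambda)=1-R+\frac{\delta R}{C_q(R)}.
\]
The GV rate at relative distance $\delta$ is therefore $R(1-\delta/C_q(R))$, which is positive because $\delta<1-1/q$. If $\Delta>C_q(R)$, then $r=R(1-\delta/\Delta)$ is strictly larger than this rate, and Proposition~\ref{pr:termination} gives $\delta_q(r)\ge\delta$. Finally, if $R\le1/2$ then $1-\delta\le q^{-1/2}$, so the rate $1-\delta-1/(\sqrt q-1)$ of \cite{TVZ82} is negative. \qed

\end{document}
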